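\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PB}{\mathbb{P}^1_{\mathrm{Berk}}}

\begin{document}

\title[Energy and the Lyubich measure]
{Energy Minimization and the Lyubich Measure by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The notes \cite{RB} of Rumely and Baker on the Berkovich projective line
culminate in the Energy Minimization Principle (Theorem 7.20 there).  We
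give a short proof of it, based on the fact that, for the kernel $j$ in
its statement, the relation $j(x,y) > t$ is transitive.  We then give a
short proof of the other principal result of \cite{RB}, the existence and
invariance of the Lyubich measure (Theorem 7.14), by factoring a binary
form and passing to a limit.  The proofs use no capacities, subharmonic
functions, length measure, or prior theory of local degrees.  The
Laplacian appears only at the end, to check that our objects are those
of \cite{RB}.

In \cite{RB} the energy principle is deduced from analogues of the theorems
of Maria and Frostman, as it is later in \cite[\S 8.10]{BR} and \cite{Wa}.
The shortest earlier approach known to us is that of Favre and
Rivera-Letelier \cite[Proposition 4.5]{FR2} and of Favre and Jonsson
\cite[\S 7.12]{FJ}, who write the energy as the integral of a square over a
tree.  Our formula for the energy is a form of their identity, with a more
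elementary derivation.  For the Lyubich measure the closest work is
\cite{FR1}.  We keep its geometric series, and replace the theory on which
the series rests by one compactness argument.
\end{abstract}

\maketitle

\tableofcontents

\section{The kernel and its discs.}
\label{SecKernel}

Throughout, $\CC_v$ is the completed algebraic closure of a global field at
a nonarchimedean place $v$, and $\log_v$ is the logarithm to a fixed base
$q_v > 1$.  Measures are finite non-negative Borel measures unless they are
called signed.  In this section we recall the kernel $j(x,y)$ and describe
the set where it exceeds a given value.

\subsection{The kernel $j(x,y)$.}

We assume only the standard description of the Berkovich line
(\cite{Be}, \S\S 1.2, 1.4, 4.2).  The space $\PB$ is compact, Hausdorff and
uniquely path-connected, and the classical points $\PP^1(\CC_v)$ are dense
in it.  It is metrizable, because $\CC_v$ has a countable dense subset.  It
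is the union of two Berkovich unit discs, with coordinates $T$ and $1/T$,
glued along $[T]_x = 1$.  Here $[\,\cdot\,]_x$ is the multiplicative
seminorm belonging to $x$.

Each disc $B(a,r) \subset B(0,1)$ in $\CC_v$ defines a point of the first
unit disc, and $B(0,1)$ defines the Gauss point $\zeta_0$.  For $x$ in the
first unit disc, the path $[\zeta_0,x]$ consists of $x$ and the points
$B(a,r)$ with $[T-a]_x \le r \le 1$, and $B(a,r)$ lies at distance
$-\log_v r$ from $\zeta_0$.  The same holds in the second unit disc, with
$1/T$ for $T$.  The path $[\zeta_0,x]$ has finite length exactly when $x$
lies in
\[
\HH \ = \ \PB \setminus \PP^1(\CC_v) \ .
\]

Let $j(x,y) \in [0,\infty]$ be the length of
$[\zeta_0,x] \cap [\zeta_0,y]$.  This is the kernel written
$j_{\zeta_0}(x,y) = -\log_v \|x,y\|_v$ in \cite{RB}.  For
$0 \le t < \infty$, let $y_t \in \HH$ be the point of $[\zeta_0,y]$ at
distance $t$ from $\zeta_0$, or $y$ itself if the path is shorter than $t$.
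Directly from the definition, $j$ is symmetric, $j(\zeta_0,y) = 0$,
$j(x,y) \le j(y,y)$, and
\begin{align}
j(x,z) \ &\ge \ \min(j(x,y),\, j(y,z)) \ , \label{Ultra} \\
j(x,y_t) \ &= \ \min(j(x,y),\, t) \ . \label{Trunc}
\end{align}

For a homogeneous polynomial $P(X,Y)$, put $\|P\|_x = [P(1,T)]_x$ on the
first unit disc and $\|P\|_x = [P(1/T,1)]_x$ on the second.  This is well
defined, continuous in $x$, and multiplicative in $P$.  For a classical
point $a = (a':a'')$ with $\max(|a'|_v,|a''|_v) = 1$, put
$L_a = a'Y - a''X$.

\begin{lemma} \label{LemKernel} \

$A)$ If $a$ is classical, then $j(x,a) = -\log_v \|L_a\|_x$ for all $x$.

$B)$ The functions $j(\,\cdot\,,y) : \PB \to [0,\infty]$, for $y \in \PB$,
are continuous and separate points.
\end{lemma}

\begin{proof}
(A) By symmetry we may take $L_a = Y - aX$ with $|a|_v \le 1$.  If $x$ is in
the first unit disc, then $B(a,r)$ lies on $[\zeta_0,x]$ exactly when
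$\|L_a\|_x = [T-a]_x \le r \le 1$, which gives the formula.  Otherwise
$\|L_a\|_x = [1-a/T]_x = 1$ and the two paths share only $\zeta_0$.

(B) Continuity follows from (A) if $y$ is classical, and is trivial if
$y = \zeta_0$.  For any other $y$ and $t < j(y,y)$, the point $y_t$ is
defined by a disc, so $y_t = a_t$ for a classical $a$.  By \eqref{Trunc},
$\min(j(\,\cdot\,,y),t) = \min(j(\,\cdot\,,a),t)$ is continuous.  It tends
uniformly to $j(\,\cdot\,,y)$ as $t$ increases to $j(y,y) < \infty$.
Finally, if $x \ne y$, then one of the two paths, say $[\zeta_0,y]$,
continues beyond their common part, so $j(x,y) < j(y,y)$.
\end{proof}

\subsection{Discs.}

For $y \in \PB$ and $0 \le t < \infty$, put
\[
D(y,t) \ = \ \{ x \in \PB : j(x,y) > t \} \ .
\]
Let $\cD_t$ be the family of distinct nonempty sets $D(y,t)$.  We call them
the \emph{discs of level $t$}.

\begin{lemma} \label{LemDiscs} \

$A)$ Each $\cD_t$ is a countable family of pairwise disjoint open sets, and
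\[
\{ (x,y) : j(x,y) > t \} \ = \ \bigcup_{D \in \cD_t} D \times D \ .
\]
In particular, $j$ is a Borel function of $(x,y)$.

$B)$ Let $\alpha$, $\beta$ be measures of equal total mass.  Suppose that for
each $y$ we have $\alpha(D(y,t)) = \beta(D(y,t))$ for almost all $t \ge 0$.
Then $\alpha = \beta$.
\end{lemma}

\begin{proof}
(A) By \eqref{Ultra}, $j(x,y) > t$ is an equivalence relation on the set of
$x$ with $j(x,x) > t$, and no other point is related to anything.  Its
classes are the discs of level $t$.  They are open by
Lemma~\ref{LemKernel}(B), and a compact metric space has room for only
countably many disjoint nonempty open sets.

(B) Since $D(y,s)$ increases to $D(y,t)$ as $s$ decreases to $t$, the two
measures agree on every disc.  Two discs with a common point $z$ have the
form $D(z,s)$ and $D(z,t)$, so one contains the other.  By Dynkin's
$\pi$-$\lambda$ theorem, $\alpha = \beta$ on the $\sigma$-algebra $\Sigma$
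generated by the discs.  The continuous functions $q_v^{-j(\,\cdot\,,y)}$
are $\Sigma$-measurable and separate points.  By the Stone-Weierstrass
theorem every continuous function is $\Sigma$-measurable, so $\Sigma$ is
the Borel $\sigma$-algebra.
\end{proof}

\section{Minimizing the energy.}
\label{SecEnergy}

In this section we prove the Energy Minimization Principle.  We first
recall the terms in which \cite{RB} states it.

For measures $\alpha$, $\beta$ on $\PB$, write
\[
u_{\alpha}(x) \ = \ \int j(x,y) \, d\alpha(y) \ , \qquad
\langle \alpha,\beta \rangle
\ = \ \iint j(x,y) \, d\alpha(x) \, d\beta(y)
\ = \ \int u_{\alpha} \, d\beta \ .
\]
A probability measure $\mu$ is \emph{log-continuous} if its potential
$u_{\mu}$ is real-valued and continuous.  We will need only that $u_{\mu}$
is bounded.  Such a $\mu$ gives mass $0$ to each classical point.

The Hsia kernel is given by
\begin{equation} \label{Hsia}
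-\log_v \delta(x,y)_{\zeta} \ = \ j(x,y) - j(x,\zeta) - j(y,\zeta) \ .
\end{equation}
The kernel $g_{\mu}(x,y)$ is the integral of \eqref{Hsia} against
$d\mu(\zeta)$, plus the constant which makes
$\iint g_{\mu} \, d\mu \, d\mu$ vanish.  Thus
\[
g_{\mu}(x,y) \ = \ j(x,y) - u_{\mu}(x) - u_{\mu}(y)
                   + \langle \mu,\mu \rangle \ .
\]
The \emph{$\mu$-energy} of a probability measure $\nu$ is
\begin{equation} \label{Energy}
I_{\mu}(\nu) \ = \ \iint g_{\mu}(x,y) \, d\nu(x) \, d\nu(y)
\ = \ \langle \nu,\nu \rangle - 2 \langle \mu,\nu \rangle
      + \langle \mu,\mu \rangle \ .
\end{equation}
The first term on the right may be infinite.  The other two are finite,
since $u_{\mu}$ is bounded.

\begin{theorem}[Energy Minimization Principle] \label{ThmEnergy}
Suppose the probability measure $\mu$ is log-continuous, or merely has
bounded potential.  For every probability measure $\nu$ on $\PB$,
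\begin{equation} \label{Squares}
I_{\mu}(\nu) \ = \
\int_0^{\infty} \sum_{D \in \cD_t} \bigl( \nu(D) - \mu(D) \bigr)^2 \, dt \ .
\end{equation}
Consequently

$A)$ $I_{\mu}(\nu) \ge 0$, and

$B)$ equality holds exactly when $\nu = \mu$.
\end{theorem}

\begin{proof}
The integral of a non-negative function is the integral of its distribution
function.  So for any measures $\alpha$ and $\beta$,
Lemma~\ref{LemDiscs}(A) gives
\[
\langle \alpha,\beta \rangle
\ = \ \int_0^{\infty} (\alpha \times \beta)(\{ j > t \}) \, dt
\ = \ \int_0^{\infty} \sum_{D \in \cD_t} \alpha(D) \, \beta(D) \, dt \ .
\]
Apply this to the three terms of \eqref{Energy}.  Each sum over $D$ is at
most $1$, and the last two integrals are finite, so the integrands may be
combined.  This proves \eqref{Squares}, and with it (A).

If $I_{\mu}(\nu) = 0$, then for almost all $t$ the measures $\nu$ and $\mu$
agree on every disc of level $t$.  By Lemma~\ref{LemDiscs}(B), $\nu = \mu$.
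The converse is clear.
\end{proof}

\begin{example}
Take $\CC_v = \CC_p$ and $q_v = p$, and let $\mu$ be Haar measure on
$\ZZ_p$.  For $n-1 \le t < n$, exactly $p^n$ discs of level $t$ meet
$\ZZ_p$, and each has mass $p^{-n}$.  Hence $u_{\mu} \le 1/(p-1)$.  No disc
contains $\zeta_0$, so
$I_{\mu}(\delta_{\zeta_0}) = \sum_{n \ge 1} p^n \cdot p^{-2n} = 1/(p-1)$.
\end{example}

\begin{remark}
Favre and Rivera-Letelier \cite[Proposition 4.5]{FR2} attach a function on
$\HH$ to a signed measure of mass $0$, and show that the energy is the
integral of its square against one-dimensional Hausdorff measure.  They
assume that the total variation has a continuous potential, which need not
hold for $\nu - \mu$.  Favre and Jonsson \cite[\S 7.12]{FJ} treat measures of
finite energy, within their correspondence between measures, functions of
bounded variation and potentials on a tree.  For discrete trees, compare
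\cite{Ly}.

Formula \eqref{Squares} is that identity, sliced by distance from $\zeta_0$.
Working one level at a time removes the need for a measure on the tree, and
for any function to be integrated against it.  It also treats all $\nu$ at
once.  The proofs of Lemma~\ref{LemDiscs} and Theorem~\ref{ThmEnergy} do not
mention paths: they apply to any non-negative symmetric kernel on a compact
metric space which satisfies \eqref{Ultra} and Lemma~\ref{LemKernel}(B).
\end{remark}

\section{Pullbacks and the Lyubich measure.}
\label{SecDynamics}

In this section we construct the Lyubich measure of a rational map, and show
that it is invariant and log-continuous.  Thus Theorem~\ref{ThmEnergy}
applies to it.

The constructions in \cite{RB}, \cite{FR1}, \cite{FR3} and \cite{Jo} require
a Laplacian, a theory of multiplicities at non-classical points, and a proof
that the Laplacian commutes with pullback.  Identity \eqref{Fibre} below is
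a known consequence of that theory (compare \cite{Ok}).  We reverse the
order.  The identity is elementary at classical points, and at the other
points we use it to define the multiplicities.  The geometric series which
finishes the construction is standard; see \cite{HP} over $\CC$, and
\cite{FR1} in the present setting.

\subsection{Convergence of measures.}

The following facts are known (see \cite[Chapter 7]{FJ}), and follow quickly
from Lemma~\ref{LemDiscs}.

\begin{lemma} \label{LemConv} \

$A)$ A measure $\nu$ is determined by its total mass and the values of
$u_{\nu}$ on $\HH$.

$B)$ Let $\nu_1, \nu_2, \ldots$ have the same total mass, and suppose
$u_{\nu_n} \to u$ pointwise on $\HH$.  Then the $\nu_n$ converge weakly to a
measure $\nu$ with $u_{\nu} = u$ on $\HH$.
\end{lemma}

\begin{proof}
(A) By \eqref{Trunc}, $u_{\nu}(y_t) = \int_0^t \nu(D(y,s)) \, ds$ for all $y$
and $t$.  This determines $\nu(D(y,s))$ for almost all $s$, and
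Lemma~\ref{LemDiscs}(B) applies.

(B) Every subsequence has a weakly convergent subsequence.  For $x \in \HH$
the function $j(x,\,\cdot\,)$ is real-valued and continuous, so every such
limit has potential $u$ on $\HH$.  By (A) the limits coincide.
\end{proof}

\subsection{Multiplicities and pullbacks.}

Let $\varphi(T) = F_2(1,T)/F_1(1,T)$, where $F = (F_1,F_2)$ is a pair of
coprime homogeneous polynomials of degree $d \ge 1$ over $\CC_v$.  The map
$\varphi$ acts continuously on $\PB$ by
$[f]_{\varphi(x)} = [f \circ \varphi]_x$.  Put
\[
\lambda(x) \ = \ \log_v \max(\|F_1\|_x, \|F_2\|_x) \ .
\]
Factoring $F_i$ and using Lemma~\ref{LemKernel}(A), we see that $\|F_i\|_x$
vanishes only at the classical roots of $F_i$.  Hence $\lambda$ is
real-valued and continuous, and so is bounded.  If $P$ is homogeneous of
degree $m$, then
\begin{equation} \label{Compose}
\|P \circ F\|_x \ = \ q_v^{m \lambda(x)} \, \|P\|_{\varphi(x)} \ .
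\end{equation}
This holds at classical points by homogeneity, and everywhere by continuity.
Taking $P = L_b$ for classical $b$ shows that $\varphi(\HH) \subset \HH$.  In
particular,
\[
c(b) \ = \ j(\varphi(\zeta_0),b) - \lambda(\zeta_0)
\]
is a continuous real-valued function of $b \in \PB$.

\begin{proposition} \label{PropFibre}
For each $b \in \PB$ there are points
$a_1, \ldots, a_d \in \varphi^{-1}(b)$, unique up to order, such that
\begin{equation} \label{Fibre}
\sum_{i=1}^d j(x,a_i) \ = \ j(\varphi(x),b) - \lambda(x) - c(b)
\qquad \text{for all $x \in \HH$.}
\end{equation}
If $b$ is classical, they are its usual preimages, listed with multiplicity.
The measure $\mu_b = \sum_i \delta_{a_i}$ is a weakly continuous function
of $b$.
\end{proposition}

\begin{proof}
If $b$ is classical, with preimages $a_1, \ldots, a_d$, then
\[
L_b \circ F \ = \ \kappa \cdot L_{a_1} \cdots L_{a_d}
\]
for some $\kappa \in \CC_v^{\times}$.  Apply $-\log_v \|\cdot\|_x$ to both
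sides.  By \eqref{Compose} and Lemma~\ref{LemKernel}(A), this gives
\eqref{Fibre} up to a constant independent of $x$.  Both sides of
\eqref{Fibre} vanish at $x = \zeta_0$, so the constant is $0$.

For general $b$, choose classical points $b_n \to b$.  Since $(\PB)^d$ is
compact, we may assume that the lists of preimages of the $b_n$ converge to a
list $(a_1,\ldots,a_d)$.  Then $\varphi(a_i) = b$.  For fixed $x \in \HH$,
both sides of \eqref{Fibre} are continuous in $(a_1,\ldots,a_d,b)$, so
\eqref{Fibre} passes to the limit.

The left side of \eqref{Fibre} is $u_{\mu_b}(x)$.  Uniqueness and weak
continuity therefore follow from Lemma~\ref{LemConv}.
\end{proof}

For a continuous function $f$, the function
$\varphi_* f(b) = \int f \, d\mu_b$ is thus continuous.  The Riesz
representation theorem defines the pullback $\varphi^* \nu$ of a measure
$\nu$ by
\[
\int f \, d(\varphi^* \nu) \ = \ \int \varphi_* f \, d\nu \ .
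\]
The operator $\varphi^*$ is weakly continuous and multiplies total mass by
$d$.  Let $\varphi_*$ also denote the usual pushforward of measures.  Since
$\varphi_*(f \circ \varphi) = d \cdot f$, we have
\begin{equation} \label{PushPull}
\varphi_*(\varphi^* \nu) \ = \ d \cdot \nu \ .
\end{equation}
If $\nu$ is a probability measure, integrating \eqref{Fibre} against
$d\nu(b)$ gives
\begin{equation} \label{PullPot}
u_{\varphi^* \nu} \ = \ u_{\nu} \circ \varphi - \lambda - \int c \, d\nu
\qquad \text{on $\HH$.}
\end{equation}

\subsection{The invariant measure.}

Now suppose $d \ge 2$, and write $\varphi^{(k)}$ for the $k$th iterate of
$\varphi$.  Since $\lambda$ is bounded and continuous, the sums
\[
G_n \ = \ \sum_{k=0}^{n-1} \frac{\lambda \circ \varphi^{(k)}}{d^{k+1}}
\]
converge uniformly on $\PB$ to a continuous function $G$.

\begin{theorem} \label{ThmLyubich}
There is a unique probability measure $\mu = \mu_{\varphi}$ on $\PB$ with
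$u_{\mu} = G(\zeta_0) - G$.  It is log-continuous, and

$A)$ $d^{-n} (\varphi^*)^n \delta_b$ converges weakly to $\mu$ for each
$b \in \HH$;

$B)$ $\varphi^* \mu = d \cdot \mu$ and $\varphi_* \mu = \mu$.
\end{theorem}

\begin{proof}
Fix $b \in \HH$ and put $\nu_n = d^{-n} (\varphi^*)^n \delta_b$.  By
\eqref{PullPot} and induction, there are constants $C_n$ such that
\[
u_{\nu_n}(x) \ = \ d^{-n} j(\varphi^{(n)}(x),b) - G_n(x) + C_n
\qquad \text{for $x \in \HH$.}
\]
The first term tends to $0$, since $0 \le j(\,\cdot\,,b) \le j(b,b) < \infty$.
As $u_{\nu_n}(\zeta_0) = 0$, it follows that $C_n \to G(\zeta_0)$.  By
Lemma~\ref{LemConv}, the $\nu_n$ converge weakly to the unique probability
measure $\mu$ with $u_{\mu} = G(\zeta_0) - G$ on $\HH$.

For a classical point $y$, we have $y_t \to y$ as $t \to \infty$, and
$u_{\mu}(y_t) \to u_{\mu}(y)$ by \eqref{Trunc} and monotone convergence.  So
$u_{\mu} = G(\zeta_0) - G$ everywhere, and $\mu$ is log-continuous.

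Passing to the limit in $\varphi^* \nu_n = d \cdot \nu_{n+1}$ gives
$\varphi^* \mu = d \cdot \mu$.  Then \eqref{PushPull} gives
$\varphi_* \mu = \mu$.
\end{proof}

Part (A) also yields \cite[Theorem 7.18]{RB}.  There the Julia set consists
of the points at which the iterates of $\varphi$ fail to be equicontinuous.
As $\PB$ is compact, this can be tested with any metric defining its
topology.

\begin{corollary}
Every point of the support of $\mu_{\varphi}$ belongs to the Julia set.
\end{corollary}

\begin{proof}
Fix distinct points $b, b' \in \HH$.  If the iterates are equicontinuous at
$x$, then $x$ has an open neighborhood $U$ such that no $\varphi^{(n)}(U)$
contains both $b$ and $b'$.  One of the two, say $b$, is omitted for
infinitely many $n$.  For those $n$, the measure $(\varphi^*)^n \delta_b$
gives mass $0$ to $U$.  Since $U$ is open, Theorem~\ref{ThmLyubich}(A) gives
$\mu_{\varphi}(U) = 0$.
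\end{proof}

\subsection{Agreement with the definitions of Rumely and Baker.}

In \cite{RB}, both the multiplicities and the Lyubich measure are defined by
Laplacians.  It remains to see that they are the objects constructed above.

We recall the definition (\cite{RB}, \S 5.3).  For a finite subtree
$\Gamma \subset \HH$, let $r_{\Gamma} : \PB \to \Gamma$ be the retraction.  A
function $f$ has Laplacian $\Delta f = \sigma$, where $\sigma$ is a finite
signed measure, if for every $\Gamma$ the one-sided derivatives
$d_{\vec{v}} f$ exist on $\Gamma$, and for every closed connected
$S \subset \Gamma$
\begin{equation} \label{Lap}
\sigma(r_{\Gamma}^{-1}(S)) \ = \ - \sum_{\vec{v}} d_{\vec{v}} f \ .
\end{equation}
Here $\vec{v}$ runs over the directions in $\Gamma$ which lead out of $S$ at
its boundary points.  Only the values of $f$ on $\HH$ are involved.

\begin{lemma} \label{LemLap}
If $\nu$ has total mass $m$, then
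$\Delta u_{\nu} = \nu - m \, \delta_{\zeta_0}$.
\end{lemma}

\begin{proof}
Put $\sigma = \nu - m \, \delta_{\zeta_0}$.  For a direction $\vec{v}$ at
$p \in \Gamma$, let $U_{\vec{v}}$ be the component of $\PB \setminus \{p\}$
into which it leads.  The function $j(\,\cdot\,,y)$ has slope $1$ along
$[\zeta_0,y]$ and is constant on branches off that path.  So it is
$1$-Lipschitz on $\Gamma$, and its derivative in the direction $\vec{v}$ is
$\delta_y(U_{\vec{v}}) - \delta_{\zeta_0}(U_{\vec{v}})$.  By dominated
convergence, $d_{\vec{v}} u_{\nu} = \sigma(U_{\vec{v}})$.  As $\vec{v}$ runs
over the directions in \eqref{Lap}, the sets $U_{\vec{v}}$ partition the
complement of $r_{\Gamma}^{-1}(S)$.  Since $\sigma$ has total mass $0$,
\eqref{Lap} follows.
\end{proof}

Let $F^{(n)} = (F_1^{(n)},F_2^{(n)})$ be the $n$th iterate of $F$.  The
Call-Silverman local height, as extended to the Berkovich line in
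\cite[\S 7.5]{RB}, is
\[
\hat{h}_{\varphi,v}(x) \ = \ \lim_{n \to \infty} \frac{1}{d^n} \log_v
   \max\bigl( [F_1^{(n)}(1,T)]_x, \, [F_2^{(n)}(1,T)]_x \bigr) \ .
\]

\begin{proposition} \label{PropAgree} \

$A)$ If $b \ne \zeta$, the function
$x \mapsto \log_v \delta(\varphi(x),b)_{\zeta}$ has Laplacian
$\mu_{\zeta} - \mu_b$.

$B)$ $\Delta \hat{h}_{\varphi,v} = \delta_{\infty} - \mu_{\varphi}$.
\end{proposition}

\begin{proof}
(A) By \eqref{Hsia} and \eqref{Fibre}, the function differs from
$u_{\mu_{\zeta}} - u_{\mu_b}$ by a constant on $\HH$.  Apply
Lemma~\ref{LemLap}.

(B) Put $\lambda_n(x) = \log_v \max(\|F_1^{(n)}\|_x, \|F_2^{(n)}\|_x)$.  By
\eqref{Compose}, $\lambda_{n+1} = \lambda_n \circ \varphi + d^n \lambda$, so
$d^{-n} \lambda_n = G_n$.  For $x \in \HH$, we therefore have
\[
\hat{h}_{\varphi,v}(x) \ = \ \log_v \max(1,[T]_x) + G(x)
\ = \ j(x,\infty) - u_{\mu_{\varphi}}(x) + G(\zeta_0) \ .
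\]
Apply Lemma~\ref{LemLap} to $\delta_{\infty}$ and to $\mu_{\varphi}$.
\end{proof}

In \cite[Proposition 7.2]{RB}, the multiplicities over $b$ are the masses of
the negative part of the Laplacian in (A).  Since $\mu_b$ and $\mu_{\zeta}$
lie on different fibres, that negative part is $\mu_b$.  Hence our
$\varphi^*$ is the pullback of \cite[\S 7.3]{RB}.  Equation (B) is the
definition of the Lyubich measure in \cite[\S 7.5]{RB}.  Thus
Theorem~\ref{ThmLyubich} contains \cite[Theorem 7.14]{RB}.

\begin{thebibliography}{FR3}

\bibitem[BR]{BR} M.~Baker and R.~Rumely,
\emph{Potential Theory and Dynamics on the Berkovich Projective Line},
Math. Surveys and Monographs 159, Amer. Math. Soc., 2010.

\bibitem[Be]{Be} V.~G.~Berkovich,
\emph{Spectral Theory and Analytic Geometry over Non-Archimedean Fields},
Math. Surveys and Monographs 33, Amer. Math. Soc., 1990.

\bibitem[FJ]{FJ} C.~Favre and M.~Jonsson,
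\emph{The Valuative Tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[FR1]{FR1} C.~Favre and J.~Rivera-Letelier,
\emph{Th\'eor\`eme d'\'equidistribution de Brolin en dynamique $p$-adique},
C. R. Math. Acad. Sci. Paris 339 (2004), 271--276.

\bibitem[FR2]{FR2} C.~Favre and J.~Rivera-Letelier,
\emph{\'Equidistribution quantitative des points de petite hauteur sur la
droite projective}, Math. Ann. 335 (2006), 311--361.

\bibitem[FR3]{FR3} C.~Favre and J.~Rivera-Letelier,
\emph{Th\'eorie ergodique des fractions rationnelles sur un corps
ultram\'etrique}, Proc. London Math. Soc. 100 (2010), 116--154.

\bibitem[HP]{HP} J.~H.~Hubbard and P.~Papadopol,
\emph{Superattractive fixed points in $\CC^n$},
Indiana Univ. Math. J. 43 (1994), 321--365.

\bibitem[Jo]{Jo} M.~Jonsson,
\emph{Dynamics on Berkovich spaces in low dimensions}, in: Berkovich Spaces
and Applications, Lecture Notes in Math. 2119, Springer, 2015;
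arXiv:1201.1944.

\bibitem[Ly]{Ly} R.~Lyons,
\emph{Random walks, capacity and percolation on trees},
Ann. Probab. 20 (1992), 2043--2088.

\bibitem[Ok]{Ok} Y.~Okuyama,
\emph{Fekete configuration, quantitative equidistribution and wandering
critical orbits in non-archimedean dynamics}, Math. Z. 273 (2013), 811--837.

\bibitem[RB]{RB} R.~Rumely and M.~Baker,
\emph{Analysis and dynamics on the Berkovich projective line},
arXiv:math/0407433, 2004.

\bibitem[Wa]{Wa} V.~Wanner,
\emph{Energy Minimization Principle for non-archimedean curves},
J. Th\'eor. Nombres Bordeaux 34 (2022); arXiv:1909.11335.

\end{thebibliography}

\end{document}
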